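\documentclass[10pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{mathtools}
\usepackage[left=3cm,right=3cm,top=1.9cm,bottom=2.4cm]{geometry}
\usepackage{hyperref}

\newcommand{\uz}{\underline{\zeta}}
\newcommand{\uo}{\underline{\omega}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cX}{\mathcal{X}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{corl}[theo]{Corollary}

\theoremstyle{remark}
\newtheorem{remk}[theo]{Remark}

\title{A Short Proof of the Local Action Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bernshteyn's Local Action Lemma is a common generalization of the Lov\'{a}sz Local Lemma and of several results first obtained by entropy compression. We prove it in half a page, for arbitrary countable monoids and together with its explicit lower bound on the probability. The proof consists of a union bound, the choice of one extremal constant, and a telescoping sum. The same argument proves the Local Cut Lemma, even for countably infinite digraphs.
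\end{abstract}

\tableofcontents

\section{Introduction}

When does a random object have a chance of satisfying many constraints at once? If each constraint is rarely violated and interacts with few of the others, then an answer is given by the Lov\'{a}sz Local Lemma (LLL).

\begin{theo}[Lov\'{a}sz Local Lemma \cite{EL, AS}]
Consider events $A_1$, \ldots, $A_n$ and sets $\Gamma(i) \subseteq \{1, \ldots, n\} \setminus \{i\}$ such that each $A_i$ is independent of the $\sigma$-algebra generated by the $A_j$ with $j \notin \Gamma(i) \cup \{i\}$. If numbers $\mu_1$, \ldots, $\mu_n \in [0,1)$ satisfy
$$\Pr(A_i) \leq \mu_i \prod_{j \in \Gamma(i)} (1 - \mu_j)$$
for all $i$, then the probability that no $A_i$ occurs is at least $\prod_{i=1}^n (1-\mu_i)$.
\end{theo}

The algorithmic proof of the LLL by Moser and Tardos \cite{MT} gave rise to the \emph{entropy compression method}, which often yields better bounds than the LLL does; see, for example, Grytczuk \emph{et al.} \cite{GKM} and Esperet and Parreau \cite{EP}. Bernshteyn \cite{LAL} showed that such bounds, and the LLL as well, follow from a single statement about monoid actions, the \emph{Local Action Lemma} (LAL). His proof runs a randomized process on the words of a free monoid, estimates the probability of each trajectory, and sums these estimates by decomposing the trajectories recursively.

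The simplest earlier argument of comparable generality that we know of, and the one closest to ours, is Bernshteyn's later proof of the \emph{Local Cut Lemma} (LCL), a counterpart of the LAL for finite digraphs \cite[Section~2.2]{LCL}. It needs no random process. Instead, it iterates a nonlinear operator on weight functions, shows that the iterates increase to a limit, and proves by induction an approximate form of the conclusion for every iterate. A separate inequality for products is used to control the error terms along paths.

For many coloring problems there is also a short counting argument, due to Rosenfeld \cite{Ros} and put in a general form by Wanless and Wood \cite{WW}. Like the classical proof of the LLL, it is an induction on the size of a finite set, and every deletion makes this set smaller. In the LAL deletions are replaced by the elements of an arbitrary monoid, which can be applied indefinitely or lead back to the starting point, so such an induction is not available (see also Remark~\ref{remk:bounded}).

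Here we prove the LAL in full generality without a random process, an iteration, or an auxiliary lemma. We multiply all the relevant probabilities by the largest constant that keeps them below their weights, and observe that this constant could be increased if the LAL were false. Taking an extremal multiple is a familiar device elsewhere, for instance in Wielandt's proof of the Perron--Frobenius theorem \cite{Wie} and in proofs of maximum principles. The union bound with which we begin underlies both of Bernshteyn's proofs, and \cite{LCL} also accumulates estimates along paths. The point that is new, as far as we know, is that one extremal constant replaces the rest of those proofs.

The LAL is stated in Section~\ref{sec:LAL} and proved in Section~\ref{sec:proof}. In Section~\ref{sec:applications}, which is not needed for the proof, we record a corollary and apply the same method to the LCL.

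\section{The Local Action Lemma}\label{sec:LAL}

We follow the notation of \cite{LAL}. Let $M$ be a monoid with identity $1$. A set $B \subseteq M$ \emph{generates} $M$ if every element of $M$ is a finite product of elements of $B$, the empty product being $1$. A function $\zeta : B \to \mathbb{R}_+$ then assigns to each $\alpha \in M$ the \emph{weight}
$$\uz(\alpha) \coloneqq \inf \left\{ \zeta(\beta_k) \cdots \zeta(\beta_1) \,:\, k \geq 0,\ \beta_1, \ldots, \beta_k \in B,\ \beta_k \cdots \beta_1 = \alpha \right\}.$$
We do not assume that the infimum is attained. If $\zeta \geq 1$, as hypothesis \eqref{eq:LAL} below guarantees, then for all $\alpha$, $\gamma \in M$ we have
\begin{equation}\label{eq:weights}
\uz(\alpha) \geq \uz(1) = 1 \qquad \text{and} \qquad \uz(\alpha\gamma) \leq \uz(\alpha)\,\uz(\gamma),
\end{equation}
the latter because factorizations of $\alpha$ and $\gamma$ can be concatenated.

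A \emph{measurable action} of $M$ on a measurable space $\cX$ is a family of measurable maps $x \mapsto \alpha.x$ from $\cX$ to itself, indexed by $\alpha \in M$, such that $1.x = x$ and $\alpha.(\gamma.x) = \alpha\gamma.x$. Conditional probabilities given a null event are taken to be $0$, so that $\Pr(E \cap F) = \Pr(E \mid F) \Pr(F)$ for all events $E$ and $F$.

\begin{theo}[Local Action Lemma \cite{LAL}]\label{theo:LAL}
Let $M$ be an at most countable monoid, generated by $B$ and acting measurably on $\cX$. Let $\cG \subseteq \cX$ be a measurable set with $\alpha.\cG \subseteq \cG$ for all $\alpha \in M$, and let $X$ be a random element of $\cX$. For each $\beta \in B$ fix a measurable map
$$g_\beta : \{x \in \cX \setminus \cG \,:\, \beta.x \in \cG\} \to M,$$
and for $\alpha \in M$ put
$$P(\beta, \alpha) \coloneqq \sup_{\gamma \in M} \Pr\left( g_\beta(\gamma.X) = \alpha \,\middle\vert\, \alpha\beta\gamma.X \in \cG \right),$$
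where the event $g_\beta(\gamma.X) = \alpha$ includes the requirement that $g_\beta(\gamma.X)$ be defined. Assume that $\zeta : B \to \mathbb{R}_+$ satisfies
\begin{equation}\label{eq:LAL}
\zeta(\beta) \geq 1 + \sum_{\alpha \in M} P(\beta, \alpha)\, \uz(\alpha\beta) \qquad \text{for all } \beta \in B.
\end{equation}
Then
\begin{equation}\label{eq:LB}
\Pr(X \in \cG) \geq \frac{\Pr(\alpha.X \in \cG)}{\uz(\alpha)} \qquad \text{for all } \alpha \in M.
\end{equation}
In particular, if $\Pr(\alpha.X \in \cG) > 0$ for some $\alpha \in M$, then $\Pr(X \in \cG) > 0$.
\end{theo}

The last assertion is \cite[Theorem~2.1]{LAL}. The bound \eqref{eq:LB} is \cite[Theorem~4.3]{LAL}, where it is deduced by constructing an auxiliary monoid action. We obtain it directly.

\section{Proof of the LAL}\label{sec:proof}

Write $p(\gamma) \coloneqq \Pr(\gamma.X \in \cG)$. Let $\beta \in B$ and $\gamma \in M$. If $\beta\gamma.X \in \cG$, then either $\gamma.X \in \cG$, or $g_\beta(\gamma.X) = \alpha$ for some $\alpha \in M$. In the second case we also have $\alpha\beta\gamma.X \in \alpha.\cG \subseteq \cG$. Hence the union bound and the definition of $P$ give
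\begin{equation}\label{eq:union}
p(\beta\gamma) - p(\gamma) \leq \sum_{\alpha \in M} P(\beta, \alpha)\, p(\alpha\beta\gamma).
\end{equation}

We may assume that $p$ is not identically zero. Let $c$ be the largest real number such that
\begin{equation}\label{eq:c}
c\, p(\alpha) \leq \uz(\alpha) \qquad \text{for all } \alpha \in M,
\end{equation}
that is, $c \coloneqq \inf\{\uz(\alpha)/p(\alpha) : p(\alpha) > 0\} \geq 1$. Put $\delta \coloneqq 1 - c\,p(1)$. The case $\alpha = 1$ of \eqref{eq:c} says that $\delta \geq 0$. It suffices to show that $\delta = 0$, since then $c = 1/p(1)$ and \eqref{eq:c} becomes \eqref{eq:LB}.

Multiplying \eqref{eq:union} by $c$ and applying \eqref{eq:c}, \eqref{eq:weights}, and \eqref{eq:LAL}, we get
\begin{equation}\label{eq:step}
c\,p(\beta\gamma) - c\,p(\gamma) \leq \sum_{\alpha \in M} P(\beta, \alpha)\, \uz(\alpha\beta)\, \uz(\gamma) \leq (\zeta(\beta) - 1)\, \uz(\gamma).
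\end{equation}
Now take any $\alpha \in M$ and any factorization $\alpha = \beta_k \cdots \beta_1$ into elements of $B$. Let $\gamma_i \coloneqq \beta_i \cdots \beta_1$ and $z_i \coloneqq \zeta(\beta_i) \cdots \zeta(\beta_1)$, with $\gamma_0 = 1$ and $z_0 = 1$. Since $\uz(\gamma_{i-1}) \leq z_{i-1}$, inequality \eqref{eq:step} yields
$$c\,p(\gamma_i) - c\,p(\gamma_{i-1}) \leq (\zeta(\beta_i) - 1)\, z_{i-1} = z_i - z_{i-1}.$$
Summing over $1 \leq i \leq k$ gives $c\,p(\alpha) + \delta \leq z_k$. As $p(\alpha) \leq 1$ and the factorization was arbitrary,
$$(c + \delta)\, p(\alpha) \leq c\,p(\alpha) + \delta \leq \uz(\alpha) \qquad \text{for all } \alpha \in M.$$
By the maximality of $c$, this forces $\delta = 0$. \qed

\begin{remk}\label{remk:bounded}
The boundedness of $p$, used in the last step, is essential: the conclusion does not follow from \eqref{eq:LAL} and \eqref{eq:union} alone. Indeed, let $M$ be the free monoid on one generator $\beta$, let $P(\beta, \beta) = 1/4$ be the only non-zero coefficient, and let $\zeta(\beta) = 2$. Then \eqref{eq:LAL} holds, and the increasing function $p(\beta^n) = n2^n$ satisfies \eqref{eq:union} with equality, but $p$ vanishes at the identity.
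\end{remk}

\section{Applications}\label{sec:applications}

\subsection{Ratios of probabilities}

Inductive proofs of local lemmas bound the ratio of probabilities across every single deletion. We did not need such a bound as an induction hypothesis, but it can be read off from the result.

\begin{corl}
Under the hypotheses of Theorem~\ref{theo:LAL}, for all $\alpha$, $\gamma \in M$ we have
$$\Pr(\alpha\gamma.X \in \cG) \leq \uz(\alpha) \Pr(\gamma.X \in \cG).$$
\end{corl}
\begin{proof}
Replacing $X$ by $\gamma.X$ restricts the suprema that define $P$ to the subset $M\gamma$ of $M$. So \eqref{eq:LAL} remains true, and \eqref{eq:LB} applies to $\gamma.X$.
\end{proof}

\subsection{The Local Cut Lemma}

Consider a directed multigraph with at most countable vertex set $V$ and edge set $E$. Denote by $E(x,y)$ the set of edges from $x$ to $y$, by $E^s$ the set of ordered pairs $xy$ with $E(x,y) \neq \emptyset$, and by $R(x)$ the set of vertices reachable from $x$, including $x$ itself. Given $\omega : E^s \to [1, \infty)$ and $z \in R(x)$, let $\uo(x,z)$ be the infimum of $\prod_{i=1}^k \omega(x_{i-1}x_i)$ over all directed walks $x = x_0$, \ldots, $x_k = z$ with $k \geq 0$. Then $\uo(x,x) = 1$, and $\uo(r,z) \leq \uo(r,x)\,\uo(x,z)$ whenever $x \in R(r)$ and $z \in R(x)$.

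For finite digraphs the next statement is \cite[Theorem~2.5 and Corollary~2.6]{LCL}.

\begin{theo}[Local Cut Lemma]
Let $A \subseteq V$ and $F \subseteq E$ be random sets such that, almost surely, the following hold for every $xy \in E^s$:
\begin{enumerate}
\item if $x \in A$, then $y \in A$;
\item if $x \notin A$ and $y \in A$, then $F \cap E(x,y) \neq \emptyset$.
\end{enumerate}
Let $\omega : E^s \to [1, \infty)$, and for $e \in E(x,y)$ put
$$\rho(e) \coloneqq \inf_{z \in R(y)} \Pr(e \in F \mid z \in A)\, \uo(x,z).$$
If $\omega(xy) \geq 1 + \sum_{e \in E(x,y)} \rho(e)$ for all $xy \in E^s$, then
$$\Pr(z \in A) \leq \uo(r,z) \Pr(r \in A) \qquad \text{for all } r \in V \text{ and } z \in R(r).$$
\end{theo}
\begin{proof}
Fix $r$ and write $p(z) \coloneqq \Pr(z \in A)$. We may assume that $p$ is not identically zero on $R(r)$. Let $c \geq 1$ be the largest number such that $c\,p(z) \leq \uo(r,z)$ for all $z \in R(r)$, and let $\delta \coloneqq 1 - c\,p(r) \geq 0$. As before, it suffices to show that $\delta = 0$.

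If $x \in R(r)$, $e \in E(x,y)$, and $z \in R(y)$, then $y \in A$ implies $z \in A$ by the first condition, so
$$c \Pr(e \in F \text{ and } y \in A) \leq \Pr(e \in F \mid z \in A)\, c\,p(z) \leq \Pr(e \in F \mid z \in A)\, \uo(x,z)\, \uo(r,x).$$
Take the infimum over $z$ and then sum over $e$. By the second condition,
$$c\,p(y) - c\,p(x) \leq \sum_{e \in E(x,y)} \rho(e)\, \uo(r,x) \leq (\omega(xy) - 1)\, \uo(r,x).$$
Along a directed walk $r = x_0$, \ldots, $x_k = z$ we therefore have $c\,p(x_i) - c\,p(x_{i-1}) \leq w_i - w_{i-1}$, where $w_i \coloneqq \prod_{j=1}^i \omega(x_{j-1}x_j)$. Summing over $i$ and taking the infimum over all such walks, we obtain
$$(c + \delta)\,p(z) \leq c\,p(z) + \delta \leq \uo(r,z) \qquad \text{for all } z \in R(r).$$
Hence $\delta = 0$ by the maximality of $c$.
\end{proof}

\end{document}
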